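\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\und}{\quad\mbox{ and }\quad}

\title{On Evans' theorem for parabolic Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

A classical theorem of G.C.\,Evans \cite{Ev} provides, for every compact polar set $P$ in the plane, a measure on $P$ whose potential is infinite precisely on $P$. Seen from the complement of $P$ in the Riemann sphere, this potential is harmonic near the ideal boundary and tends to infinity there. By results of Z.\,Kuramochi and M.\,Nakai, such a function exists on every parabolic Riemann surface (see \cite{Na}). W.\,Hansen and I.\,Netuka \cite{HN} extended Evans' theorem to kernels with the local triangle property. Their theory is linear, so local solutions can be added up to a global one.

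In several complex variables the Laplacian is replaced by the nonlinear Monge--Amp\`ere operator. Plurisubharmonic (psh) exhaustions $\rho$ with $(dd^c\rho)^n=0$ near infinity underlie the value distribution theory of Griffiths--King \cite{GK} and Stoll \cite{Sto}, and Zeriahi's theory of Green functions on Stein spaces \cite{Ze}. A.\,Aytuna and A.\,Sadullaev \cite{AS} call a Stein manifold
\begin{itemize}
\item \emph{parabolic} if every psh function which is bounded above is constant,
\item \emph{$S$-parabolic} if it has a psh exhaustion which is maximal outside a compact set (we shall call this an \emph{Evans potential}),
\item \emph{$S^\ast$-parabolic} if it has a continuous Evans potential.
\end{itemize}
Each property implies the preceding one, and in dimension one all three coincide. They asked whether parabolic implies $S$-parabolic, and whether $S$-parabolic implies $S^\ast$-parabolic, in higher dimensions.

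We answer both questions. The second answer is positive in every dimension. In fact, the existence of an Evans potential is equivalent to a \emph{linear} condition: recurrence of Brownian motion for a K\"ahler metric whose potential is an exhaustion. The first answer is negative, already for the complement of a closed pluripolar set in $\C^2$ near each point of which an Evans function exists locally.

\medskip
{\bfseries ASSUMPTION.} {\sl $X$ is a connected Stein manifold of dimension $n\ge2$.}
\medskip

We normalize $dd^c=(i/\pi)\partial\ov\partial$. An \emph{exhaustion} is a function $\rho$ such that all sets $\{\rho<R\}$ are relatively compact. For a locally bounded psh exhaustion $\rho$, let
\[
 m_\rho(R):=\int_{\{\rho<R\}}(dd^c\rho)^n .
\]
A smooth strictly psh exhaustion $\tau$ is called \emph{recurrent} if, for every compact $K$ and every $\ve>0$, there is a real $\chi\in C_c^\infty(X)$ such that
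\begin{equation}\label{rec}
 \chi=1\mbox{ on }K\und \int d\chi\wedge d^c\chi\wedge(dd^c\tau)^{n-1}<\ve .
\end{equation}
This means that the K\"ahler metric $dd^c\tau$ is parabolic in the Riemannian sense.

\begin{theorem}\label{main-first}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] For every closed coordinate ball $B$ in $X$, there is a continuous psh exhaustion $\rho$ of $X$ such that $(dd^c\rho)^n=0$ on $X\setminus B$.
\item[\rm(ii)] $X$ has an Evans potential.
\item[\rm(iii)] $X$ has a locally bounded psh exhaustion $\rho$ with $\int_0^\infty (1+m_\rho(R))^{-1}\,dR=\infty$.
\item[\rm(iv)] $X$ has a recurrent exhaustion.
\end{itemize}
In particular, every $S$-parabolic Stein manifold is $S^\ast$-parabolic.
\end{theorem}

\begin{corollary}\label{volume}
Let $X$ be a closed submanifold of $\C^N$, and let $V(r)$ be the volume of $X\cap\{|z|<r\}$. If $\int^\infty r^{2n-1}V(r)^{-1}\,dr=\infty$, then $X$ has a continuous Evans potential.
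\end{corollary}

\begin{theorem}\label{main-second}
There is a closed pluripolar set $P$ in $\C^2$ with the following properties.
\begin{itemize}
\item[\rm(a)] Near every point of $P$ there is a psh function which equals $-\infty$ on $P$ and is pluriharmonic outside $P$.
\item[\rm(b)] $\C^2\setminus P$ is a parabolic Stein manifold.
\item[\rm(c)] $\C^2\setminus P$ has no Evans potential, and no locally bounded psh exhaustion of finite Monge--Amp\`ere mass.
\end{itemize}
\end{theorem}

\begin{remarks}{\rm
1. The main tool for Theorem \ref{main-first} is Proposition \ref{key}. It converts a solution of a linear equation into approximate solutions of a Monge--Amp\`ere equation. Cegrell \cite{Ce} and Lelong \cite{Le} discovered that $L^1$-convergence of psh functions does not control their Monge--Amp\`ere measures; see \cite{Qi} for recent work on prescribed limits. What we need in addition is a prescribed \emph{uniform} lower bound. We obtain it from the curves constructed by Donaldson \cite{Do} and Auroux \cite{Au}.

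2. The set in Theorem \ref{main-second} is related to Wermer's sets \cite{We}. The obstruction combines Ahlfors' length--area argument with the absence of an invariant transverse measure, a theme familiar from foliation theory \cite{Pl}. Our example is two-dimensional. We do not know whether there are such examples for $n\ge3$.
}\end{remarks}

We freely use the comparison principle and the convergence theorems of \cite{BT}, as well as Richberg's approximation theorem, regularized maxima, and products of currents with small unbounded locus \cite[Chapters I and III]{De}.

\section{Case of a recurrent exhaustion}

In this section we prove the implication (iv)\,$\Rightarrow$\,(i). It rests on the following result, which does not involve parabolicity.

\begin{proposition}\label{key}
Let $D$ be a relatively compact open set in $X$. Let $\vp$ and $s$ be smooth real functions on $X$, with $\vp$ strictly psh, such that
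\[
 s<\vp \und dd^cs\wedge(dd^c\vp)^{n-1}>0\quad\mbox{ on }\ov D .
\]
Then there are continuous psh functions $w_k$ on $D$ such that, as $k\to\infty$,
\[
 s-o(1)\le w_k\le\vp \ \mbox{ uniformly}\und (dd^cw_k)^n\to dd^cs\wedge(dd^c\vp)^{n-1}\ \mbox{ weakly}.
\]
\end{proposition}

The function $w_k$ will be close to $\vp$ except in a very thin tube around a curve of high degree, where it drops to $s$. The difficulty is to make $s$ subharmonic on this curve by a small correction.

\subsection{Proof of Proposition \ref{key}}

We first pass to a compact manifold (cf.\ \cite{LM}). By \cite{St,DLS}, a connected neighborhood of the holomorphically convex hull $\hat D$ of $\ov D$ is biholomorphic to a Runge open set in an affine algebraic manifold $Y$. Choose a projective manifold $M\supset Y$ such that $M\setminus Y$ is the support of an effective ample divisor. Let $e$ be its canonical section, measured in a metric of positive curvature.

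Since $\hat D$ is holomorphically convex in $Y$, we may change $\vp$ outside a neighborhood of $\hat D$ to a smooth strictly psh function on $Y$. Taking a regularized maximum, we may further assume that near infinity it equals $-m\log|e|+\mathrm{const}$ for some $m\in\mathbb N$. Then $\om:=dd^c\vp$ extends to $M$ as the curvature form of a positive Hermitian line bundle $L$, which is trivial over $Y$ with weight $e^{-\vp}$. After a cut-off, $s$ is smooth on $M$.

\emph{In this subsection, distances, norms and derivatives refer to $\om_k:=k\om$, and constants do not depend on $k$.} We use the theorem of Donaldson and Auroux in the following form. There is $c_0>0$ such that, for all large $k$, the bundle $\C^{n-1}\otimes L^k$ has a holomorphic section $f$ with
\begin{equation}\label{DA}
 |f|\le1, \qquad \nabla f \mbox{ has a right inverse of norm }\le 1/c_0\mbox{ wherever }|f|<c_0 .
\end{equation}
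See \cite{Do,Au} and also \cite{Mo}. (The sections in \cite{Au} are only asymptotically holomorphic. In the K\"ahler case their Bergman projections differ from them by $O(k^{-1/2})$ in $C^1$.)

By Cauchy's estimates, all derivatives of $f$ are bounded. Hence $Z:=\{f=0\}$ is a smooth compact curve with uniformly bounded geometry. It has a tubular neighborhood of fixed radius, on which the nearest point projection $\pi$ has bounded derivatives. Moreover, $|f|$ is comparable to $\min(1,\dist(\cdot,Z))$.

\begin{lemma}\label{equi}
If $R\ge1$ and $q$ is a smooth $(1,1)$-form supported by a ball of radius $R$, then
\[
 \Big|\int_Zq-\int_Mq\wedge\om_k^{n-1}\Big|\le CR^{2n}\sup|dd^cq| .
\]
In particular, $k^{1-n}[Z]\to\om^{n-1}$ weakly.
\end{lemma}

\begin{proof}
Let $\alpha:=\om_k+dd^c\log|f|$. By the Poincar\'e--Lelong--King formula, $\alpha^{n-1}=[Z]$. Hence
\[
 [Z]-\om_k^{n-1}=dd^c\Big(\log|f|\sum\nolimits_{j=0}^{n-2}\alpha^j\wedge\om_k^{n-2-j}\Big).
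\]
The current in brackets does not charge $Z$, and its coefficients are bounded by $C\big|\log|f|\big|\,|f|^{4-2n}$. Since $Z$ has real codimension $2n-2$, its mass on unit balls is bounded. This proves the inequality. For a fixed form $q$, we may take $R=O(\sqrt k)$, and $|dd^cq|=O(k^{-2})$. This gives the convergence.
\end{proof}

The next lemma is a local version of Lefschetz' theorem. Its proof follows the Morse-theoretic idea of Bott \cite{Bo}.

\begin{lemma}\label{connected}
For every $R>0$ there is $R'>0$ such that, for all large $k$, any two points of $Z$ at distance at most $R$ in $M$ are joined in $Z$ by a path of length at most $R'$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $k\to\infty$, there are points $x_k,y_k\in Z$ at distance at most $R$ whose distance in $Z$ tends to infinity (or is infinite). Choose rescaled coordinates at $x_k$ and frames of $L^k$ in which the weights converge to $e^{-|z|^2}$. A subsequence of the sections converges to an entire map $F\colon\C^n\to\C^{n-1}$. It satisfies (\ref{DA}) for the norm $|f|=|F|e^{-|z|^2}$. The curves converge smoothly, with multiplicity one, to $Z_\infty:=\{F=0\}$. So it suffices to show that $Z_\infty$ is connected.

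Let $E:=|F|^2e^{-|z|^2}=|f|^2e^{|z|^2}$. Where $0<|f|<c_0$, condition (\ref{DA}) gives $|\nabla\log|f|^2|\ge c/|f|$. On $\{E\le b\}$ we have $|f|\le\sqrt b\,e^{-|z|^2/2}$. Therefore $|\nabla\log E|\ge1$ on $\{0<E\le a\}$ if $a>0$ is small. For every $b>a$, the same holds on $\{a\le E\le b\}$ outside a compact set. We also take $a$ so small that $\{E\le a\}$ lies in the tubular neighborhood of $Z_\infty$.

Off $Z_\infty$, the Levi form of $\log|F|^2$ has rank at most $n-2$. Hence the Levi form of $\log E$ has at least two negative eigenvalues. Let $b>a$ be a regular value of $E$. A $C^2$-small perturbation with compact support in $\{a<E<b\}$ turns $\log E$ into a Morse function there, with finitely many critical points, all of index at least $2$. The lower bound for the gradient allows the usual deformation by the gradient flow. Thus, up to homotopy, $\{E\le b\}$ arises from $\{E\le a\}$ by attaching cells of dimension at least $2$.

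Two points of $Z_\infty$ are joined in $\{E\le b\}$ if $b$ is large. Hence they are joined in $\{E\le a\}$ and, after projection, in $Z_\infty$.
\end{proof}

Define the function $\lambda$ on $M$ by $dd^cs\wedge\om^{n-1}=\lambda\,\om^n$.

\begin{lemma}\label{corrector}
Let $\ve>0$. For all large $k$, there is a smooth real function $g$ on $Z$ such that $\|g\|_{C^3}=o(k)$ and
\[
 dd^c(ks+g)\ge(\lambda-\ve)\,\om_k\quad\mbox{ as forms on }Z.
\]
\end{lemma}

\begin{proof}
The form $q:=k(dd^cs-\lambda\om)$ satisfies $q\wedge\om_k^{n-1}=0$ and $|\nabla^jq|=O(k^{-j/2})$. On $Z$ we write $q=h\,\om_k$. Then $h$ and its derivatives are bounded. Integrals of functions over $Z$ are taken with respect to $\om_k$.

Fix a large $R$. For large $k$, choose a partition of unity $(\chi_i)$ on $M$, subordinate to balls of radius $2R$ with bounded overlap, such that $|\nabla^j\chi_i|\le C_jR^{-j}$ and $\int_M\chi_i\,\om_k^n\ge cR^{2n}$. By Lemma \ref{equi},
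\[
 \int_Z\chi_i\ge \frac c2R^{2n}\und\Big|\int_Z\chi_ih\Big|\le CR^{2n-2}.
\]
So the numbers $a_i:=\int_Z\chi_ih\big/\int_Z\chi_i$ satisfy $|a_i|\le\ve/2$, provided $R$ is large enough. Let $h_0:=\sum_i\chi_i(h-a_i)$.

Each term of $h_0$ is bounded and has integral zero. By Lemma \ref{connected}, it is supported by an intrinsic ball of $Z$ of bounded radius. Applying Poincar\'e's inequality along chains of coordinate discs and summing over $i$, we obtain
\begin{equation}\label{div}
 \Big|\int_Zh_0v\Big|\le C_R\int_Z|\nabla v|,\qquad v\in C^\infty(Z).
\end{equation}

Write $dd^cv=\Delta v\,\om_k$ and $dv\wedge d^cv=|\nabla v|^2\om_k$ on $Z$, and let $g$ solve
\[
 k^{-1}g-\Delta g=h_0 .
\]
Let $p$ be an even integer with $\log k\le p\le\log k+2$. Multiplying by $g^{p-1}$ and using (\ref{div}), we get
\[
 \frac1k\int_Zg^p+(p-1)\int_Zg^{p-2}|\nabla g|^2\le C_R(p-1)\int_Zg^{p-2}|\nabla g| .
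\]
Hence $\int_Zg^p\le C_R^2\,kp\int_Zg^{p-2}$. The area of $Z$ is $O(k^n)$, so H\"older's inequality yields $\|g\|_{L^p}=O(\sqrt{k\log k})$. By local elliptic estimates, $\|g\|_{C^3}=O(\sqrt{k\log k})$. Finally, on $Z$,
\[
 dd^c(ks+g)=(\lambda+h+\Delta g)\,\om_k=\Big(\lambda+\sum\nolimits_ia_i\chi_i+k^{-1}g\Big)\om_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $\ve>0$ such that $\lambda\ge3\ve$ and $s\le\vp-2\ve$ near $\ov D$. With $g$ from Lemma \ref{corrector}, define
\[
 \psi:=\vp+k^{-1}\log|f|\und \tilde s:=s+k^{-1}g\circ\pi+k^2|f|^2 ,
\]
the latter on the tube $T:=\{|f|<k^{-4}\}$. The function $\psi$ is psh on $Y$, and it satisfies $\psi\le\vp$ and $(dd^c\psi)^{n-1}=k^{1-n}[Z]$. Further, $\tilde s=s+o(1)$ on $T$.

Consider a point of $Z$ near $\ov D$. There the Levi form of $ks+g\circ\pi$ has norm at most $k$ and is at least $2\ve\om_k$ on the tangent line of $Z$. The Levi form of $k^3|f|^2$ has this line as its kernel and is at least $ck^3\om_k$ on the normal space. So $dd^c(k\tilde s)\ge\ve\om_k$ at this point. The derivatives of this form are $O(k^3)$, and $T$ has radius $O(k^{-4})$. Hence $\tilde s$ is psh on $T\cap D$.

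In $T\cap D$, the set $\{\tilde s\ge\psi\}$ is contained in $\{|f|\le e^{-\ve k}\}$. Therefore
\[
 w:=\max(\psi,\tilde s)\ \mbox{ on }D\cap T,\qquad w:=\psi\ \mbox{ on }D\setminus T
\]
is a continuous psh function, and $s-o(1)\le w\le\vp$. We have
\[
 (dd^cw)^n=dd^cw\wedge(dd^c\psi)^{n-1}
 +dd^c\Big((w-\psi)\sum\nolimits_{j=0}^{n-2}(dd^cw)^{n-1-j}\wedge(dd^c\psi)^j\Big).
\]
The current in brackets is carried by the open set $\{\tilde s>\psi\}$, where $w=\tilde s$. So its mass is at most a fixed power of $k$ times the integral of $\big|\log|f|\big|\,|f|^{4-2n}$ over $\{|f|\le e^{-\ve k}\}$. This tends to zero exponentially.

The first term on the right equals $dd^c\big((s+g/k)\,k^{1-n}[Z]\big)$. By Lemma \ref{equi}, it converges to $dd^cs\wedge\om^{n-1}$. Thus $w_k:=w$ has the required properties.
\end{proof}

\subsection{Proof of the implication (iv)\,$\Rightarrow$\,(i)}

Let $\tau\ge1$ be a recurrent exhaustion. Let $B_r$, $1\le r\le2$, be concentric closed coordinate balls of radius $r$, with $B_2=B$. Let $\mathcal S$ be the set of all smooth strictly psh functions which, outside a compact set, have the form $A\tau+A'$ with constants $A>0$ and $A'$. Every function in $\mathcal S$ is a recurrent exhaustion.

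A pair $(\sigma,t)\in\mathcal S\times\mathbb R$ will be called \emph{$(r,\delta)$-good} if $\sigma<t$ on $B$ and, for some $\eta>0$,
\begin{equation}\label{good}
\begin{aligned}
 \eta\tau&\le\delta &&\mbox{on }\{\sigma\le t+2\},\\
 (dd^c\sigma)^n&\le\eta\,dd^c\tau\wedge(dd^c\sigma)^{n-1} &&\mbox{on }\{\sigma\le t+2\}\setminus B_r .
\end{aligned}
\end{equation}
We shall enlarge the set on which $\sigma$ is almost maximal in this sense, while changing $\sigma$ very little on $\{\sigma\le t\}$. Recurrence enters only in the following linear lemma.

\begin{lemma}\label{linear}
Let $(\sigma,t)$ be $(r,\delta)$-good, let $r<r_1<2$, and let $K\supset\{\sigma\le t\}$ be compact. Then there are a smooth strictly psh function $\vp$ on $X$, a number $t'\ge t+1$, a regular value $b$ of $\tau$ with $K\subset D:=\{\tau<b\}$, and a smooth function $s$ on $\ov D$ such that:
\begin{itemize}
\item[\rm(a)] $\vp=\sigma$ on $\{\sigma\le t\}$, and $\vp\le t'-1$ on $K$;
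\item[\rm(b)] $\min(\sigma,t)-4\delta\le s<\vp$ on $\ov D$, and $s>t'+4$ on $\partial D$;
\item[\rm(c)] $dd^cs\wedge(dd^c\vp)^{n-1}\ge0$, with equality outside $B_{r_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\om:=dd^c\sigma$. Choose a smooth function $0\le\theta\le1$, supported by $B_{r_1}$, with $\theta=1$ on $B_r$, and let $m:=\int\theta\om^n$. Fix $\ell\ge2$ such that $\sigma\le t+\ell-1$ on $K$. Fix a relatively compact connected open set $O$ with smooth boundary which contains $\{\sigma\le t+\ell+2\}$. Finally, fix regular values $a<a'$ of $\sigma$ in $(t+1,t+2)$. The set $U:=\{\sigma>a\}$ is connected, because it has no relatively compact component and $X$ has only one end ($n\ge2$).

We let $b\to\infty$ through regular values of $\tau$, with $\ov O\subset D$. The symbol $o(1)$ refers to this limit.

1. Let $h$ be $\om$-harmonic on $D\cap U$, equal to $0$ on $\partial U$ and to a constant $H$ on $\partial D$, where $H$ is determined by
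\[
 \int_{\partial D}d^ch\wedge\om^{n-1}=m .
\]
Then $m/H$ is the capacity of $\{\sigma\le a\}$ in $D$ for the metric $\om$. Since $\sigma$ is recurrent, $H\to\infty$. The flux of $h$ is fixed, so comparison with the harmonic measure of $\{a<\sigma<a'\}$ shows that the minimum of $h$ on $\{\sigma=a'\}$ stays bounded. By Harnack's inequality, $h$ and its derivatives stay bounded on compact subsets of $U$.

Let $0\le\beta\le1$ be smooth, with $\beta=0$ on $(-\infty,t+2]$ and $\beta=1$ on $[t+3,\infty)$. We define
\[
 E:=(1-\beta(\sigma))(\sigma-t)+\beta(\sigma)h\und\mu:=dd^cE\wedge\om^{n-1}-\theta\om^n .
\]
The form $\mu$ is supported by $\{\sigma\le t+3\}$, stays bounded, and has integral zero. On $\{\sigma\le t+2\}$ it equals $(1-\theta)\om^n$.

2. Let $\Lambda:=(H/\ell)^{1/n}$, so that $\Lambda\to\infty$. Choose a smooth convex function $\kappa$ with $\kappa(x)=x$ for $x\le t$ and $\kappa'(x)=\Lambda$ for $x\ge t+\min(\delta,1)$. Define $\g$ by $\g(t)=t$ and $\g'=(\kappa')^{1-n}$. For $x\ge t+1$, we then have $\g(x)=c+\Lambda^{1-n}(x-t)$ with a constant $c\in[t,t+\delta]$. Let
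\[
 \vp:=\kappa(\sigma),\qquad \tilde\om:=dd^c\vp\ge\om,\qquad
 s_0:=\begin{cases}\g(\sigma)&\mbox{on }\{\sigma\le t+2\},\\ c+\Lambda^{1-n}E&\mbox{on }\ov D\cap\{\sigma\ge t+1\}.\end{cases}
\]
Since $\g'(\kappa')^{n-1}=1$,
\[
 dd^c\g(\sigma)\wedge\tilde\om^{n-1}=\g'(\kappa')^{n-1}\om^n+\big(\g'(\kappa')^{n-1}\big)'\,d\sigma\wedge d^c\sigma\wedge\om^{n-1}=\om^n .
\]
Moreover, $\tilde\om=\Lambda\om$ on $\{\sigma\ge t+1\}$. Hence $dd^cs_0\wedge\tilde\om^{n-1}=\theta\om^n+\mu$ on $\ov D$.

3. On the component of $D$ containing $O$, let $g$ solve $dd^cg\wedge\tilde\om^{n-1}=-\mu$ with Neumann boundary condition. On any other component, let $g:=0$. By Poincar\'e's inequality on $O$,
\[
 \int_Ddg\wedge d^cg\wedge\tilde\om^{n-1}=\int g\,\mu\le C\Big(\int_Odg\wedge d^cg\wedge\om^{n-1}\Big)^{1/2}.
\]
As $\tilde\om\ge\om$, the left side stays bounded. So the $\om$-energy of $g$ on $D\cap U$ is $O(\Lambda^{1-n})$. On this set, $dd^cg\wedge\om^{n-1}=-\Lambda^{1-n}\mu$.

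Since $U$ is connected, elliptic estimates show that $g=o(1)$ on $\{t+2\le\sigma\le t+3\}$, after a suitable choice of the additive constant. By the maximum principle and Hopf's lemma, $g=o(1)$ on $\ov D\cap\{\sigma\ge t+2\}$.

On $\{\sigma\le t+2\}$, condition (\ref{good}) gives $0\le\mu\le\eta\,dd^c\tau\wedge\tilde\om^{n-1}$. So, for the metric $\tilde\om$, the function $g$ is superharmonic there and $g+\eta\tau$ is subharmonic. Hence $-o(1)\le g\le\delta+o(1)$ on this set.

4. We define $s:=s_0+g-3\delta$ and $t':=t+\Lambda(\ell-1)+1$. Then (a) and (c) hold.

Let $b$ be large. Since $s_0\ge\min(\sigma,t)$, we have $s\ge\min(\sigma,t)-4\delta$. Since $\Lambda^{1-n}H=\Lambda\ell$, we have $s\ge t+\Lambda\ell-4\delta>t'+4$ on $\partial D$. On $\{\sigma\le t+\ell+2\}$, we have $s_0\le\min(\sigma,t)+\delta+o(1)$, and hence $s<\sigma\le\vp$. On the rest of $\ov D$,
\[
 s\le t+\Lambda\ell<t+\Lambda(\ell+1)\le\vp .
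\]
This proves (b).
\end{proof}

\begin{lemma}\label{step}
Let $(\sigma,t)$ be $(r,\delta)$-good, let $r<r'<2$ and $\delta'>0$, and let $K\supset\{\sigma\le t\}$ be compact. Then there is an $(r',\delta')$-good pair $(\sigma',t')$ such that $t'\ge t+1$, $\sigma'<t'$ on $K$, and
\begin{equation}\label{close}
 \sigma'\ge\min(\sigma,t)-5\delta\ \mbox{ on }X,\qquad \sigma'\le\sigma+\delta\ \mbox{ on }\{\sigma\le t\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r<r_1<r_2<r'$, and take $\vp,t',b,D,s$ from Lemma \ref{linear}. Choose a regular value $b'<b$ of $\tau$ such that $K\subset D':=\{\tau<b'\}$ and $s>t'+4$ on $\ov D\setminus D'$. Let $W:=D'\setminus B_{r_2}$.

We apply Proposition \ref{key} to $s+\ve\tau$ and let $\ve\to0$. By Richberg's theorem, the resulting functions may be replaced by uniformly close smooth strictly psh ones. We then take their regularized maxima with $A(\tau-b'')$, where $b'<b''<b$ and $A$ is large. A diagonal choice gives functions $\sigma_k\in\mathcal S$ such that
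\begin{equation}\label{sk}
\begin{gathered}
 s-o(1)\le\sigma_k\le\vp+o(1)\ \mbox{ on }\ov{D'},\qquad\sigma_k>t'+3\ \mbox{ on }X\setminus D',\\
 \int_W(dd^c\sigma_k)^n\to0 .
\end{gathered}
\end{equation}

Choose $\eta_k>0$ such that $\eta_kb\le\delta'$ and $\eta_k^n(dd^c\tau)^n<(dd^c\sigma_k)^n$ on $\ov W$. Consider the Dirichlet problem
\[
 (dd^cv_k)^n=\eta_k^n(dd^c\tau)^n\ \mbox{ on }W,\qquad v_k=\sigma_k\ \mbox{ on }\partial W .
\]
On a compact Hermitian manifold with smooth boundary, such a problem with smooth data and positive right side has a smooth strictly psh solution whenever it has a smooth strictly psh subsolution \cite{GL}. Here $\sigma_k$ is such a subsolution.

The difference $v_k-\sigma_k$ has no local minimum in $W$, so $v_k>\sigma_k$ on $W$. We extend $v_k$ by $\sigma_k$ to a psh function on $X$. By the inequality between the arithmetic and geometric means,
\begin{equation}\label{amgm}
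 (dd^cv_k)^n\le\eta_k\,dd^c\tau\wedge(dd^cv_k)^{n-1}\quad\mbox{ on }W .
\end{equation}

For $\ve>0$, the comparison principle, applied to $v_k+\ve(\tau/b-1)$ and $\sigma_k$, yields
\[
 (\ve/b)^n\int_{\{v_k>\sigma_k+\ve\}}(dd^c\tau)^n\le\int_W(dd^c\sigma_k)^n\to0 .
\]
The functions $v_k$ are uniformly bounded on $D'$. So (\ref{sk}) implies that $(v_k-\vp)^+\to0$ in $L^1(D')$. By the submean inequality and the continuity of $\vp$, we get $v_k\le\vp+o(1)$ on $K$.

Fix a large $k$. For a small $\ve>0$, let $\sigma'$ be a regularized maximum of $v_k$ and $\sigma_k+\ve$ which coincides with the maximum wherever these two functions differ by at least $\ve/2$. Then $\sigma'=\sigma_k+\ve$ near $X\setminus W$, so $\sigma'\in\mathcal S$.

The set $\{\sigma_k\le t'+2\}\setminus B_{r'}$ is relatively compact in $W$. Hence $\sigma'=v_k$ near this set if $\ve$ is small. Since $\sigma'\ge\sigma_k$, inequality (\ref{amgm}) gives (\ref{good}) for $(\sigma',t')$, $r'$ and $\delta'$. The remaining assertions follow from (\ref{sk}), the bound for $v_k$ on $K$, and Lemma \ref{linear}(a),(b).
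\end{proof}

\begin{proof}[Proof of {\rm(iv)\,$\Rightarrow$\,(i)} in Theorem \ref{main-first}]
Let $\sigma_1:=\tau$, $t_1>\max_B\tau$ and $\delta_1:=t_1+2$. Then $(\sigma_1,t_1)$ is $(1,\delta_1)$-good, with $\eta=1$. Let $r_j:=2-1/j$ and, for $j\ge2$, let $\delta_j:=2^{-j}$.

Lemma \ref{step}, applied with $K=\{\sigma_j\le t_j\}\cup\{\tau\le j\}$, yields $(r_j,\delta_j)$-good pairs $(\sigma_j,t_j)$. The numbers $t_j$ increase to infinity, and the compact sets $G_j:=\{\sigma_j\le t_j\}$ increase to $X$.

By (\ref{close}), $|\sigma_{j+1}-\sigma_j|\le5\delta_j$ on $G_j$. So $(\sigma_j)$ converges locally uniformly to a continuous psh function $\rho$. Again by (\ref{close}), $\rho\ge t_j-5\sum_{i\ge j}\delta_i$ outside $G_j$. Thus $\rho$ is an exhaustion.

Finally, the constants in (\ref{good}) satisfy $\eta_j\le\delta_j\to0$. Passing to the limit in (\ref{good}), we obtain $(dd^c\rho)^n=0$ on $X\setminus B$.
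\end{proof}

\section{The remaining implications}

Clearly (i) implies (ii). If $\rho$ is an Evans potential, then $\max(\rho,0)$ is a locally bounded psh exhaustion whose Monge--Amp\`ere measure has compact support. So (ii) implies (iii). It remains to deduce (iv) from (iii).

a) Let $\beta$ be a smooth function on $\mathbb R$ which equals $1$ near $-\infty$ and $0$ near $+\infty$. For every smooth psh exhaustion $v$, Stokes' formula gives
\begin{equation}\label{energy}
 \int d\beta(v)\wedge d^c\beta(v)\wedge(dd^cv)^{n-1}=\int\beta'(R)^2m_v(R)\,dR .
\end{equation}
The right side is continuous along sequences $v_k$ of psh functions which decrease to a locally bounded psh exhaustion $v$. Indeed, the primitive of $m_{v_k}$ at $R$ is $\int(\max(v_k,R)-v_k)(dd^cv_k)^n$. By \cite{BT}, this converges to the corresponding expression for $v$.

b) Let $\rho$ be as in (iii). Let $\vp$ be a smooth strictly psh exhaustion, $t\ge\min\vp$ and $\ve>0$. We claim that there are a smooth strictly psh exhaustion $\vp'$ and $\chi\in C_c^\infty(X)$ such that
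\begin{equation}\label{claim}
\begin{gathered}
 \vp'=\vp\mbox{ and }\chi=1\ \mbox{ on }\{\vp\le t\},\qquad \vp'>t\ \mbox{ elsewhere},\\
 \int d\chi\wedge d^c\chi\wedge(dd^c\vp')^{n-1}<\ve .
\end{gathered}
\end{equation}

Let $K:=\{\vp\le t+2\}$ and $a>\sup_K\rho$. Let $O$ be a relatively compact open neighborhood of the closure of $\{\rho<a+1\}$. For large $A$, define
\[
 v:=\max(\vp,A(\rho-a))\ \mbox{ on }O,\qquad v:=A(\rho-a)\ \mbox{ on }X\setminus O .
\]
This is a locally bounded psh exhaustion with $v=\vp$ on $K$ and $v>t+2$ elsewhere. Further, $m_v(R)\le C+A^nm_\rho(a+R/A)$, so that $\int^\infty(1+m_v)^{-1}dR=\infty$. Hence there is $\beta$ as in (a) with $\beta=1$ on $(-\infty,t+3]$ and $\int(\beta')^2m_v\,dR<2^{1-n}\ve$.

On a Stein manifold, $v$ is the limit of a decreasing sequence of smooth strictly psh functions $v_k$ \cite{FN}. For large $k$, we have $\int(\beta')^2m_{v_k}\,dR<2^{1-n}\ve$ by (a), and $v_k\le\vp+1/4$ on $K$ by Dini's theorem.

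The function $2v_k-t-1$ is at most $\vp-1/2$ on $\{\vp\le t\}$ and at least $\vp+1/2$ on $\{t+3/2\le\vp\le t+2\}$. Let $\vp'$ be its regularized maximum with $\vp$ on $K$, and let $\vp':=2v_k-t-1$ outside $K$. Then $\vp'$ and $\chi:=\beta(v_k)$ satisfy (\ref{claim}), by (\ref{energy}).

c) We apply (b) repeatedly with $\ve=1/j$, passing from $(\vp_j,t_j)$ to $\vp_{j+1}$ and $\chi_j$. At each step we choose $t_{j+1}\ge t_j+1$ such that $\{\vp_{j+1}<t_{j+1}\}$ contains $\{\vp_1\le j\}$ and the support of $\chi_j$. The sequence $(\vp_j)$ is locally eventually constant. Its limit is a smooth strictly psh exhaustion, and the functions $\chi_j$ show that it is recurrent. This completes the proof of Theorem \ref{main-first}.

d) For Corollary \ref{volume}, take $\rho:=\frac12\log(1+|z|^2)$. If $R=\frac12\log(1+r^2)$, then $m_\rho(R)\le CV(r)r^{-2n}$ by Stokes' formula. Since $V(r)r^{-2n}$ is increasing, the assumption yields (iii).

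\section{A parabolic surface without Evans potential}

We now prove Theorem \ref{main-second}. The set $P$ will consist of a Cantor family of sheets over a disc, divided into three groups. Analytic continuation around a branch point turns any one group into the union of the other two. A recurrent exhaustion would assign almost invariant masses to the three groups, and this is impossible.

\subsection{Construction of the set $P$}

Let $\D$ be the unit disc with the hyperbolic distance $d$, normalized by $d(0,\zeta)=\log\frac{1+|\zeta|}{1-|\zeta|}$. For $j=1,2,3$, let $\g_j$ be the hyperbolic half-turn about $a_j:=ae^{2\pi ij/3}$, and let $l_j$ be the geodesic through $a_j$ orthogonal to the radius. We take $a<1$ so close to $1$ that the $l_j$ have distance at least $\log60$ from each other and from $0$.

By Poincar\'e's polygon theorem, $\g_1,\g_2,\g_3$ generate a discrete group $\Gamma\cong\mathbb Z_2\ast\mathbb Z_2\ast\mathbb Z_2$, and $l_1,l_2,l_3$ bound a fundamental domain. There are $N_k:=3\cdot2^{k-1}$ elements $\g$ of word length $|\g|=k\ge1$. The segment from $0$ to $\g0$ crosses $|\g|$ translates of the $l_j$, so
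\[
 d(0,\g0)\ge|\g|\log60 .
\]
The quotient $\D/\Gamma$ arises by folding each $l_j$ onto itself. It is simply connected and not compact. We identify it with $\Delta=\{|z|<R_0\}$, where $R_0\le\infty$, and denote the quotient map by $p$.

For $\g\ne\mathrm{id}$, a multiple of a Poisson kernel gives a positive harmonic function $H_\g$ on $\D$ with $H_\g(\g0)=1$ and $H_\g(0)=e^{-d(0,\g0)}$. The function $H:=\sum_{\g\ne\mathrm{id}}10^{|\g|}H_\g$ satisfies $H(0)\le1$, so it is harmonic. Let $\phi$ be holomorphic on $\D$ with $|\phi|=e^{-H}$. Using Harnack's inequality, we get
\begin{equation}\label{decay}
 |\phi(0)|\ge e^{-1}\und|\phi(\g\zeta)|\le\exp\big(-e^{-d(0,\zeta)}10^{|\g|}\big),\quad\g\ne\mathrm{id}.
\end{equation}

Let $\Sigma$ be the compact space of infinite reduced words in $\g_1,\g_2,\g_3$. The group $\Gamma$ acts on it by left multiplication. Let $c(\xi)\in\{1,2,3\}$ be the index of the first letter of $\xi$. We define holomorphic functions on $\D$ by
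\[
 f_\xi:=\sum\nolimits_{\g\in\Gamma}c(\g\xi)\,\phi\circ\g,\qquad\xi\in\Sigma .
\]
They are locally uniformly bounded and satisfy
\begin{equation}\label{equiv}
 f_{\g\xi}\circ\g=f_\xi .
\end{equation}
By (\ref{decay}),
\begin{equation}\label{sep}
 |f_\xi(0)-f_{\xi'}(0)|>1/3\quad\mbox{ if }c(\xi)\ne c(\xi').
\end{equation}
If $\xi$ and $\xi'$ have the same first $k$ letters, then $c(\g\xi)=c(\g\xi')$ for $|\g|<k$. So, on every compact subset of $\D$ and with a constant $C$ depending only on that set,
\begin{equation}\label{near}
 |f_\xi-f_{\xi'}|\le C\exp(-10^k/C).
\end{equation}

The set
\[
 \tilde P:=\{(\zeta,f_\xi(\zeta))\colon\zeta\in\D,\ \xi\in\Sigma\}
\]
is closed in $\D\times\C$. By (\ref{equiv}), it is invariant under $\Gamma$ acting on the first variable. So it is the preimage under $\Pi:=p\times\mathrm{id}$ of a closed set $P_0\subset\Delta\times\C$.

\begin{lemma}\label{local}
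The set $P_0$ has property {\rm(a)} of Theorem \ref{main-second}.
\end{lemma}

\begin{proof}
Let $\Sigma_k\subset\Sigma$ contain one continuation of each reduced word of length $k$, and let
\[
 v(\zeta,w):=\sum_{k\ge1}\frac{1}{2^kN_k}\sum_{\xi\in\Sigma_k}\log|w-f_\xi(\zeta)| .
\]
This function is psh. Outside $\tilde P$ the series converges locally uniformly, so $v$ is pluriharmonic there. On $\tilde P$ we have $v=-\infty$, by (\ref{near}). The stabilizer of a point of $\D$ has at most two elements. Summing $v$ over this stabilizer, we get a function which descends locally to $\Delta\times\C$ and has the required properties.
\end{proof}

For $\zeta\in\D$ and $j=1,2,3$, let $P_j(\zeta):=\{f_\xi(\zeta)\colon c(\xi)=j\}$. These compact sets depend continuously on $\zeta$. The involution $\g_j$ maps $\{c=j\}$ onto $\{c\ne j\}$. So (\ref{equiv}) gives
\begin{equation}\label{paradox}
 P_j(\g_j\zeta)=\bigcup\nolimits_{i\ne j}P_i(\zeta).
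\end{equation}

\begin{lemma}\label{V}
There are a smoothly bounded connected open set $V$, relatively compact in $\D$, and a disc $V_0$ such that:
\begin{itemize}
\item[\rm(a)] $V$ contains $V_0$, $\g_1V_0$, $\g_2V_0$ and $\g_3V_0$;
\item[\rm(b)] for every $\zeta\in\ov V$, $p'(\zeta)\ne0$ and the sets $P_1(\zeta),P_2(\zeta),P_3(\zeta)$ are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be the closed set of all $\zeta\in\D$ for which two of the sets $P_j(\zeta)$ meet. Let $K\subset\D$ be compact. The differences $g=f_\xi-f_{\xi'}$ with $c(\xi)\ne c(\xi')$ are locally uniformly bounded and satisfy (\ref{sep}). By Jensen's formula, they have a bounded number of zeros in a fixed disc containing $K$. Dividing out these zeros, we find $N$ and $C$ such that each set $K\cap\{|g|\le\ve\}$, $0<\ve\le 1$, is covered by $N$ discs of radius $C\ve^{1/N}$.

By (\ref{near}), for every large $k$ the set $S\cap K$ is therefore covered by $NN_k^2$ discs of radius $C'\exp(-10^k/C')$. So $S$ has length zero, and so has its union $S'$ with the set of zeros of $p'$. Hence $\D\setminus S'$ is open and connected. It contains a point $\zeta_0$ together with $\g_1\zeta_0$, $\g_2\zeta_0$ and $\g_3\zeta_0$. We choose $V$ relatively compact in $\D\setminus S'$ and containing these four points, and we let $V_0$ be a small disc about $\zeta_0$.
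\end{proof}

To obtain a closed subset of $\C^2$, we use a Fatou--Bieberbach domain (cf.\ \cite{Gl}). After rescaling $z$ and $w$, there are $r_0<1<r_1<R_0$ such that
\[
 p(\ov V)\subset\{|z|\le r_0\}\und P_0\cap\{|z|\le r_1\}\subset\{|w|<1/2\}.
\]
For a large integer $N$, let $Y$ be the basin of attraction of $0$ for the automorphism
\[
 (z,w)\mapsto(z^N+w/4,\;z/4)
\]
of $\C^2$. By \cite{RR}, $Y$ is biholomorphic to $\C^2$.

The automorphism maps $\{|z|\le r_0,\,|w|\le1\}$ into $\{|z|,|w|\le1/2\}$, where it reduces the maximum norm by a factor of at least $2$. So the first set lies in $Y$. The automorphism also maps $\{|z|\ge r_1,\,|w|\le|z|\}$ into itself, so this set does not meet $Y$. Therefore
\[
 P:=P_0\cap Y\cap\{|z|<r_1\}
\]
is closed in $Y$. We regard it as a closed subset of $\C^2$ and define $X:=Y\setminus P$.

\subsection{Proof of Theorem \ref{main-second}}

Property (a) is Lemma \ref{local}. It shows that $P$ is pluripolar and that $X$ is locally pseudoconvex. So $X$ is connected and Stein. A psh function on $X$ which is bounded above extends across the closed pluripolar set $P$ to $\C^2$, and hence is constant. This proves (b).

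To prove (c) it suffices, by Theorem \ref{main-first}, to exclude a recurrent exhaustion. Suppose that $\tau$ is one.

a) Choose $0<\delta<1/4$ such that the sets $P_j(\zeta)$ have mutual distance at least $3\delta$ for all $\zeta\in\ov V$. Let $E_j(\zeta)$ be the open $\delta$-neighborhood of $P_j(\zeta)$. The map $\Pi$ sends $(\ov V\times\ov\D)\setminus\tilde P$ into $X$, locally biholomorphically and with bounded multiplicity. The set
\[
 Q:=\big\{(\zeta,w)\in\ov V\times\ov\D\colon\dist\big(w,P_1(\zeta)\cup P_2(\zeta)\cup P_3(\zeta)\big)\ge\delta/2\big\}
\]
is compact. Let $t>\max_Q\tau\circ\Pi$. Let $\kappa$ be smooth and convex, with $\kappa=0$ on $(-\infty,t]$ and $\kappa'=1$ on $[t+1,\infty)$. Then $u:=\kappa(\tau\circ\Pi)$ is psh and vanishes near $Q$.

Let $\chi\in C_c^\infty(X)$ be real with $\chi=1$ on $\{\tau\le t+1\}$, and let
\[
 \mathcal E(\chi):=\int_Xd\chi\wedge d^c\chi\wedge dd^c\tau=\int_Xd\chi\wedge d^c\chi\wedge dd^c\kappa(\tau).
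\]
We write $\chi$ also for $\chi\circ\Pi$, which vanishes near $\tilde P$. For $\zeta\in V$, we define
\[
 m_j(\zeta):=\int_{E_j(\zeta)}\chi^2u_{w\bar w}\,dA(w)\und m:=m_1+m_2+m_3 ,
\]
where $dA$ is area measure. The integrand is $\Gamma$-invariant, so (\ref{paradox}) implies
\begin{equation}\label{twice}
 \sum\nolimits_{j=1}^3m_j(\g_j\zeta)=2\,m(\zeta),\qquad\zeta\in V_0 .
\end{equation}

b) The function $u$ vanishes near the boundary of $E_j(\zeta)$. Hence we may differentiate under the integral sign and integrate by parts in $w$. This gives
\[
 \frac{\partial m_j}{\partial\zeta}=2\int_{E_j(\zeta)}\chi\,(\chi_\zeta u_{w\bar w}-\chi_wu_{\zeta\bar w})\,dA(w).
\]
The bracket is the Levi form $\mathcal L$ of $u$, evaluated at the vectors $\nu:=(-\chi_w,\chi_\zeta)$ and $(0,1)$. By the Cauchy--Schwarz inequality,
\[
 \Big|\frac{\partial m_j}{\partial\zeta}\Big|^2\le4\,m_j\int_{E_j(\zeta)}\mathcal L(\nu,\nu)\,dA(w).
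\]
Up to a constant factor, $\mathcal L(\nu,\nu)$ is the density of $d\chi\wedge d^c\chi\wedge dd^cu$. Therefore $\int_V|\nabla\sqrt{m_j}|^2\,dA\le C\mathcal E(\chi)$, where $C$ does not depend on $\chi$. Since $V$ is connected, Poincar\'e's inequality yields
\begin{equation}\label{almost}
 \sum\nolimits_{j=1}^3\int_{V_0}\Big|\sqrt{m_j(\g_j\zeta)}-\sqrt{m_j(\zeta)}\Big|^2dA(\zeta)\le C\,\mathcal E(\chi).
\end{equation}

c) By (\ref{twice}), the vectors $\big(\sqrt{m_j(\g_j\zeta)}\big)_j$ and $\big(\sqrt{m_j(\zeta)}\big)_j$ in $\mathbb R^3$ have lengths $\sqrt{2m(\zeta)}$ and $\sqrt{m(\zeta)}$. So (\ref{almost}) implies
\begin{equation}\label{hardy}
 (\sqrt2-1)^2\int_{V_0}m\,dA\le C\,\mathcal E(\chi).
\end{equation}
Since $\tau\circ\Pi$ tends to infinity at $\tilde P$, there is a closed ball $Q_0\subset(V_0\times\D)\setminus\tilde P$ on which $u_{w\bar w}>0$. If $\chi=1$ also on $\Pi(Q_0)$, the left side of (\ref{hardy}) is bounded below by a positive number independent of $\chi$. By (\ref{rec}), however, $\mathcal E(\chi)$ can be made arbitrarily small. This contradiction proves (c).\qed

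\section{Appendix: Application to spaces of holomorphic functions}

Two known results connect parabolicity with the Fr\'echet space $\mathcal O(X)$ (see \cite{AS} for both, and for the definitions). By \cite{AKT}, $\mathcal O(X)$ is isomorphic to $\mathcal O(\C^n)$ if and only if $X$ is parabolic. By \cite{AS}, $X$ is $S^\ast$-parabolic if and only if the following holds:
\begin{itemize}
\item[(T)] Graded by the supremum norms on a suitable exhausting sequence of compact sets, $\mathcal O(X)$ is tamely isomorphic to a power series space of infinite type.
\end{itemize}
Theorems \ref{main-first} and \ref{main-second} thus have the following consequence.

\begin{corollary}
Property {\rm(T)} is equivalent to each of the conditions in Theorem \ref{main-first}. There is a domain of holomorphy $X$ in $\C^2$ such that $\mathcal O(X)$ is isomorphic to $\mathcal O(\C^2)$, but {\rm(T)} fails.
\end{corollary}

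\end{document}
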